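\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\def\I{\mathcal{I}}
\def\A{\mathcal{A}}
\def\N{\mathcal{N}}
\def\V{\mathcal{V}}
\def\T{\mathcal{T}}
\def\BP{\text{BP}}
\def\MF{\text{MF}}
\def\xva{\mathbf{x}_a}
\def\Lt{\widetilde L}
\newcommand{\tot}[1]{\langle #1\rangle}

\begin{document}

\title{Merging Belief Propagation and the Mean Field Approximation:
A Proof by Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Riegler, Kirkelund, Manch\'on, Badiu,
and Fleury that identifies the fixed points of combined belief propagation and
mean field message passing with the stationary points of a constrained
region-based free energy approximation. An invertible substitution assigns
messages to every point of the Lagrangian, stationary or not. After this
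substitution, the partial derivatives of the Lagrangian are the residuals of
the fixed-point equations. Both directions of the theorem, with the exact
normalization constants, can then be read off at once. The same computation
covers hard constraints, continuous random variables, and rescaled messages.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two of the oldest ways of approximating the marginals of a factorized
probability mass function (pmf) are the {\em mean field} (MF) approximation
and {\em belief propagation} (BP) \cite{pearl}. Each can be run by passing
messages on a factor graph \cite{kfl,winn}, and each is tied to a free energy.
For BP this tie was found by Yedidia et al.\ \cite{yfw}. Riegler et al.\ then
showed that the choice between the two methods can be made factor by factor:
for every splitting of the factors into a BP part and an MF part, the fixed
points of the combined message passing equations are the stationary points of
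one Lagrangian \cite[Th.\,2]{riegler}. More general hybrids were later derived
from factorization constraints on the Bethe free energy \cite{zhang,senoz}.

Differentiating the Lagrangian is routine. The work in proving such a theorem
lies in getting from the Lagrange multipliers to the messages and back, and we
know of three ways of doing this. Let $d_i$ be the number of BP factors that
contain the variable $x_i$. The classical argument for BP alone
\cite{yfw,heskes,mm}
\begin{itemize}
\item[+] uses the free energy in its given form;
\item[--] solves for the beliefs, dividing by $d_i-1$, and inverts a linear
system at each variable node, so that nodes with $d_i=1$ need their own
treatment.
\end{itemize}
The argument of \cite[App.\,C]{riegler}, which builds on \cite{wjw},
\begin{itemize}
\item[+] needs no such inversion;
\item[--] first derives a second expression for the free energy, in terms of
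mutual informations, that is valid only on the constraint set, and then passes
through several systems of equations, which must be retraced for the converse.
\end{itemize}
The argument on Forney graphs \cite{senoz}, reviewed in \cite{luka},
\begin{itemize}
\item[+] is direct, because every variable has exactly two neighbors;
\item[--] reaches a general factor graph only after equality nodes have been
inserted and eliminated again, and yields the beliefs up to proportionality.
\end{itemize}

The proof given here needs none of these devices. It rests on the observation
that the derivative of the Lagrangian with respect to the belief of a variable
contains one summand for each adjacent factor, BP or MF. We {\em define} the
logarithm of the message from that factor to be minus this summand, and we do
so before any derivative is set to zero. The gradient of the Lagrangian then
displays the fixed-point equations themselves. No system has to be solved, the
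degree of a node plays no role, and there is no separate converse.

The ingredients are known. Messages appear as exponentials of multipliers in
\cite{yfw}. The rule that a belief is the product of the two messages on a BP
edge is standard \cite{kfl,heskes}, and the use of $t\ln t-t$ in place of
$t\ln t$ comes from unnormalized divergences \cite{minka}. Messages are
described as gradients in, e.g., \cite{luka}. Werner \cite{werner} exhibits the
BP consistency conditions through the derivatives of a different,
unconstrained function. The closest earlier proof is that of \cite{riegler}
itself, whose rewriting of the free energy amounts to a belief-dependent shift
of the multipliers. Our contribution is to make the passage to messages a
single bijection on the whole domain of the Lagrangian, which renders that
rewriting and the steps after it unnecessary.

After the notation below, Section \ref{sec:known} recalls the Lagrangian and
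the fixed-point equations. Section \ref{sec:main} states the theorem and
extends it to hard constraints and to densities. Section \ref{sec:app} treats
rescaled messages, and Section \ref{sec:concl} concludes. The entire proof of
the theorem is Appendix \ref{app:main}; it relies on no earlier result.

\subsection{Notation}
The finite, disjoint sets $\I$ and $\A$ index variables and factors. Factor $a$
depends on $\xva\triangleq(x_i\mid i\in\N(a))$, and
$\N(i)\triangleq\{a\in\A\mid i\in\N(a)\}$ is nonempty for all $i\in\I$. Except
in Lemma \ref{lem:cont}, each $x_i$ has finitely many realizations. We omit the
arguments of functions: an identity between functions, or a derivative with
respect to a function, is meant realization by realization. The sum of $g$
over all its arguments is $\tot{g}$. For a function $b_a$ of $\xva$ we write
$b_{a|i}\triangleq\sum_{\xva\setminus x_i}b_a$. Empty products equal one, and
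$0\ln0=0$.

\section{Known results}\label{sec:known}
We take the following definitions from \cite[Sec.\,III]{riegler}.

\subsection{Region-based free energy approximation and Lagrangian}
Consider a pmf $p_{\mathbf X}=\prod_{a\in\A}f_a$ with positive factors, and
split $\A$ into disjoint sets $\A_\BP$ and $\A_\MF$. Put
\begin{align*}
\N_\BP(i)&\triangleq\N(i)\cap\A_\BP, & d_i&\triangleq|\N_\BP(i)|, &
\V&\triangleq\I\cup\A_\BP,\\
\N_\MF(i)&\triangleq\N(i)\cap\A_\MF, &
\I_\BP&\triangleq\{i\in\I\mid d_i\geq1\}.
\end{align*}
The {\em beliefs} are nonnegative functions $b_i(x_i)$ $(i\in\I)$ and
$b_a(\xva)$ $(a\in\A_\BP)$, and the region-based free energy approximation is
\begin{align*}
F\triangleq\sum_{a\in\A_\BP}\Big\langle b_a\ln\frac{b_a}{f_a}\Big\rangle
-\sum_{a\in\A_\MF}\Big\langle(\ln f_a)\prod_{i\in\N(a)}b_i\Big\rangle
+\sum_{i\in\I}(1-d_i)\tot{b_i\ln b_i}.
\end{align*}
The marginalization constraints $b_i=b_{a|i}$ $(a\in\A_\BP,\ i\in\N(a))$ and
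the normalization constraints $\tot{b_v}=1$ $(v\in\V\setminus\I_\BP)$ lead to
the Lagrangian
\begin{align}\label{eq:L}
L\triangleq F-\sum_{a\in\A_\BP}\sum_{i\in\N(a)}\tot{\lambda_{a,i}(b_i-b_{a|i})}
-\sum_{v\in\V\setminus\I_\BP}\gamma_v\big(\tot{b_v}-1\big)
\end{align}
with real multipliers $\lambda_{a,i}(x_i)$ and $\gamma_v$. For $i\in\I_\BP$
there is no multiplier $\gamma_i$, and we set $\gamma_i\triangleq0$. A point
$(b,\lambda,\gamma)$ is {\em stationary} if the partial derivatives of $L$ with
respect to all beliefs and multipliers exist and vanish there.

\subsection{Fixed-point equations}
A {\em fixed point} $(b,m,n,z)$ consists of beliefs, nonnegative messages
$m_{a\to i}(x_i)$ and $n_{i\to a}(x_i)$ $(a\in\A,\ i\in\N(a))$, and positive
constants $z_v$ $(v\in\V)$ with $z_i=1$ for all $i\in\I_\BP$, such that all
beliefs are normalized to one and
\begin{align}
b_a&=z_af_a\prod_{i\in\N(a)}n_{i\to a},
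&&\text{for all } a\in\A_\BP\label{eq:ba}\\
b_i&=z_i\prod_{a\in\N(i)}m_{a\to i},
&&\text{for all } i\in\I\label{eq:bi}\\
n_{i\to a}&=z_i\prod_{c\in\N_\BP(i)\setminus a}m_{c\to i}
\prod_{c\in\N_\MF(i)}m_{c\to i},
&&\text{for all } a\in\A,\ i\in\N(a)\label{eq:n}\\
m_{a\to i}&=z_a\sum_{\xva\setminus x_i}f_a\prod_{j\in\N(a)\setminus i}n_{j\to a},
&&\text{for all } a\in\A_\BP,\ i\in\N(a)\label{eq:mBP}\\
m_{a\to i}&=\exp\Bigg(\sum_{\xva\setminus x_i}(\ln f_a)
\prod_{j\in\N(a)\setminus i}n_{j\to a}\Bigg),
&&\text{for all } a\in\A_\MF,\ i\in\N(a).\label{eq:mMF}
\end{align}
The messages in \eqref{eq:mBP} and \eqref{eq:mMF} are called $m^\BP_{a\to i}$
and $m^\MF_{a\to i}$ in \cite{riegler}. If the beliefs of a fixed point are
positive, then so are its messages, by \eqref{eq:bi} and \eqref{eq:n}.

\section{Stationary points and combined BP / MF fixed points}\label{sec:main}

The following is \cite[Th.\,2]{riegler}, with the correspondence stated as a
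bijection.

\begin{theorem}\label{th:main}
Every stationary point of the Lagrangian in \eqref{eq:L} has positive beliefs.
The stationary points are in one-to-one correspondence with the fixed points
of \eqref{eq:ba}--\eqref{eq:mMF} that have positive beliefs, and corresponding
points have the same beliefs.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

\begin{remark}
The proof also accounts for the form of the equations. Up to a fixed
translation of the multipliers, $z_v=e^{\gamma_v}$, so $z_i=1$ at the nodes
that carry no normalization multiplier. Moreover, each BP factor contributes a
term $-\tot{b_i\ln b_i}$ to $F$ for each of its variables, while an MF factor
does not. This term is the reason why a BP factor receives the extrinsic value
$b_i/m_{a\to i}$ and an MF factor receives $b_i$.
\end{remark}

\subsection{Hard constraints for BP}
If a BP factor has zeros, $F$ can be finite only when $b_a$ vanishes wherever
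$f_a$ does. As in \cite[Lem.\,2]{riegler}, we fix these values of $b_a$ at zero
and remove them from the variables of $L$.

\begin{lemma}\label{lem:hard}
Let $f_a\geq0$ for all $a\in\A_\BP$ and $f_a>0$ for all $a\in\A_\MF$, and let
every realization of every $x_i$ have positive probability under
$p_{\mathbf X}$. Then Theorem \ref{th:main} remains true if positivity of $b_a$
is understood on the support of $f_a$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:hard}.
\end{IEEEproof}

\subsection{Continuous random variables}
Continuous variables are allowed in \cite{riegler} outside the BP part. Their
inclusion in the BP part is left open there, because a small additive
perturbation can make a density negative. Multiplicative perturbations do not
have this defect, and with them our proof carries over.

Let each $x_i$ range over a $\sigma$-finite measure space and let the factors
be positive and measurable. Read sums over realizations as integrals, and
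identify functions that agree almost everywhere. Call $(b,\lambda,\gamma)$
{\em admissible} if the beliefs are positive and integrable, the multipliers
are measurable, and the functions
\begin{align*}
b_v\ln b_v\ \ (v\in\V),\qquad
b_a\ln f_a,\ \lambda_{a,i}b_i,\ \lambda_{a,i}b_a\ \ (a\in\A_\BP,\ i\in\N(a)),\qquad
(\ln f_a)\prod_{i\in\N(a)}b_i\ \ (a\in\A_\MF)
\end{align*}
are integrable. Call an admissible point {\em stationary} if
$\mathrm{d}L/\mathrm{d}t=0$ at $t=0$ whenever one $b_v$ is replaced by
$(1+th)b_v$, one $\lambda_{a,i}$ by $\lambda_{a,i}+th$, or one multiplier
$\gamma_v$ by $\gamma_v+t$, where $h$ is bounded and measurable.

\begin{lemma}\label{lem:cont}
In this setting, the stationary points are in one-to-one correspondence, with
the same beliefs, with those fixed points with positive beliefs for which
$\lambda_{a,i}=-\ln n_{i\to a}$ and $\gamma_v=\ln z_v$ give an admissible point.
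\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:cont}.
\end{IEEEproof}

\section{Application to rescaled messages}\label{sec:app}
Implementations rarely keep track of the constants $z_v$. They normalize the
messages in whatever way is convenient, and nothing is lost by doing so.

\begin{lemma}\label{lem:scale}
In the setting of Theorem \ref{th:main}, suppose that positive messages fulfill
\eqref{eq:n}--\eqref{eq:mMF} up to positive constant factors, which may differ
from message to message, and that $\tot{n_{i\to a}}=1$ for all $a\in\A_\MF$,
$i\in\N(a)$. Then the messages can be rescaled to those of a fixed point. In
particular, normalizing the right-hand sides of \eqref{eq:ba} and \eqref{eq:bi}
gives the beliefs of a stationary point.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:scale}.
\end{IEEEproof}

\begin{remark}
For BP alone, \cite[Lem.\,1]{riegler} gives a condition under which such a
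rescaling exists. By Lemma \ref{lem:scale}, positive messages always meet it.
In that case this also follows from an identity of Martin et al.\
\cite[Lem.\,2.1]{martin}, whose normalization argument we reuse.
\end{remark}

\section{Conclusion and Outlook}\label{sec:concl}
We proved the correspondence between combined BP--MF fixed points and
stationary points by one substitution and three derivatives. The MF terms of
$F$ enter only through their derivatives. Any differentiable function $E_a$ of
the beliefs $b_i$ $(i\in\N(a))$, for instance one containing a second-order
correction, could take the place of such a term, with
$m_{a\to i}=\exp(-\partial E_a/\partial b_i)$ in place of \eqref{eq:mMF}. For
densities, Lemma \ref{lem:cont} concerns stationary points of the Lagrangian.
It does not assert that every constrained minimizer of $F$ has Lagrange
multipliers, and conditions that guarantee this would be of interest.

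\appendix

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}
Since $t\ln t$ has slope $-\infty$ at $t=0$, a stationary point has $b_v>0$ for
all $v\in\V\setminus\I_\BP$. Its other beliefs are marginals $b_{a|i}$ and
hence positive too. From now on, all beliefs are positive.

{\em Constants.} Each $\tot{b_v}-1$ $(v\in\V)$ is a linear combination of the
constraint functions in \eqref{eq:L}; for $i\in\I_\BP$ it equals
$\tot{b_i-b_{a|i}}+(\tot{b_a}-1)$ with any $a\in\N_\BP(i)$. Adding multiples of
these functions to $L$ thus only translates the multipliers. We may therefore
replace $L$ by
\begin{align*}
\Lt\triangleq L-\sum_{a\in\A_\BP}\big(\tot{b_a}-1\big)
-\sum_{i\in\I}(1-d_i)\big(\tot{b_i}-1\big),
\end{align*}
in which each $b\ln b$ contributes the derivative $\ln b$ instead of $\ln b+1$.

{\em Substitution.} Let $\T$ be the set of all positive tuples $(b,m,n,z)$, with
$z_i=1$ for $i\in\I_\BP$, that fulfill \eqref{eq:mMF} and
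\begin{align}\label{eq:quot}
n_{i\to a}=\begin{cases}
b_i/m_{a\to i}&\text{if } a\in\A_\BP\\
b_i&\text{if } a\in\A_\MF.
\end{cases}
\end{align}
In such a tuple, $b$, $z$, and the messages $n_{i\to a}$ $(a\in\A_\BP)$ can be
chosen freely and determine the rest. Hence
\begin{align*}
n_{i\to a}=e^{-\lambda_{a,i}}\quad(a\in\A_\BP),\qquad z_v=e^{\gamma_v}\quad(v\in\V)
\end{align*}
is a bijection between the points $(b,\lambda,\gamma)$ and $\T$. Given
\eqref{eq:bi}, the equations \eqref{eq:quot} and \eqref{eq:n} are the same. So
the fixed points with positive beliefs are exactly the members of $\T$ that
have normalized beliefs and fulfill \eqref{eq:ba}, \eqref{eq:bi}, and
\eqref{eq:mBP}.

{\em Derivatives.} At every point,
\begin{align}
\frac{\partial\Lt}{\partial b_a}
&=\ln\frac{b_a}{f_a}-\gamma_a+\sum_{i\in\N(a)}\lambda_{a,i}
=\ln\frac{b_a}{z_af_a\prod_{i\in\N(a)}n_{i\to a}}\label{eq:da}\\
\frac{\partial\Lt}{\partial b_i}
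&=\ln b_i-\gamma_i
-\sum_{a\in\N_\BP(i)}\underbrace{(\ln b_i+\lambda_{a,i})}_{\ln m_{a\to i}}
-\sum_{a\in\N_\MF(i)}\underbrace{\sum_{\xva\setminus x_i}(\ln f_a)
\prod_{j\in\N(a)\setminus i}b_j}_{\ln m_{a\to i}}
=\ln\frac{b_i}{z_i\prod_{a\in\N(i)}m_{a\to i}}.\label{eq:di}
\end{align}
These vanish if and only if \eqref{eq:ba} and \eqref{eq:bi} hold. In that case,
by \eqref{eq:ba} and \eqref{eq:quot},
\begin{align*}
\frac{\partial\Lt}{\partial\lambda_{a,i}}=b_{a|i}-b_i
=n_{i\to a}\Bigg(z_a\sum_{\xva\setminus x_i}f_a
\prod_{j\in\N(a)\setminus i}n_{j\to a}-m_{a\to i}\Bigg),
\end{align*}
which vanishes if and only if \eqref{eq:mBP} holds. Finally,
$\partial\Lt/\partial\gamma_v=1-\tot{b_v}$ for $v\in\V\setminus\I_\BP$, and the
normalization of the other beliefs follows from $b_i=b_{a|i}$. The bijection
thus maps the stationary points exactly onto the fixed points with positive
beliefs. \hfill\IEEEQED

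\subsection{Proof of Lemma \ref{lem:hard}}\label{app:hard}
By assumption, every realization of $x_i$ occurs in some point of the support
of $f_a$ for each $a\in\N_\BP(i)$. Hence $b_{a|i}$ is positive if $b_a$ is
positive on this support. Appendix \ref{app:main} now applies with
\eqref{eq:da} restricted to the support of $f_a$; outside it, \eqref{eq:ba}
reads $0=0$. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:cont}}\label{app:cont}
Translating the multipliers by constants preserves admissibility, so we may
again use $\Lt$. At an admissible point, Fubini's theorem shows that the
exponent in \eqref{eq:mMF} with $n_{j\to a}=b_j$ is finite almost everywhere
and integrable against $b_i$. The substitution is therefore well defined, and
$b_vr_v$ is integrable, where $r_v$ denotes the right-hand side of
\eqref{eq:da} or \eqref{eq:di}.

Along $(1+th)b_v$, all terms of $\Lt$ are affine in $t$ except the one
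containing $b_v\ln b_v$. For $|th|\leq1/2$, the $t$-derivative of its integrand
is bounded by a constant times $b_v(1+|\ln b_v|)$. Dominated convergence gives
$\mathrm{d}\Lt/\mathrm{d}t=\tot{hb_vr_v}$ at $t=0$. The choice
$h=\operatorname{sign}r_v$ shows that this vanishes for all $h$ if and only if
$r_v=0$. Likewise, the derivative $\tot{h(b_{a|i}-b_i)}$ along
$\lambda_{a,i}+th$ vanishes for all $h$ if and only if $b_{a|i}=b_i$. The rest
of Appendix \ref{app:main} is unchanged. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:scale}}\label{app:scale}
Let $b_a$ and $b_i$ be the normalized right-hand sides of \eqref{eq:ba} and
\eqref{eq:bi}. For $a\in\A_\MF$ we have $n_{i\to a}\propto b_i$, and for
$a\in\A_\BP$ we have $b_{a|i}\propto m_{a\to i}n_{i\to a}\propto b_i$. Since
$n_{i\to a}$ $(a\in\A_\MF)$, $b_{a|i}$, and $b_i$ all sum to one, it follows
that $n_{i\to a}=b_i$ and $b_{a|i}=b_i$, respectively.

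Rescale the MF messages so that \eqref{eq:mMF} is exact. At each $i\in\I_\BP$,
rescale one incoming BP message so that \eqref{eq:bi} holds with $z_i=1$. Then
rescale the $n_{i\to a}$ $(a\in\A_\BP)$ so that \eqref{eq:quot} holds, and
choose the remaining $z_v$ so that \eqref{eq:ba} and \eqref{eq:bi} hold. The
result is a member of $\T$ that fulfills all constraints and at which
\eqref{eq:da} and \eqref{eq:di} vanish. By Appendix \ref{app:main}, it is a
fixed point and corresponds to a stationary point. \hfill\IEEEQED

\end{document}
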